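\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Short proof of the CLT for R\'enyi divergence]
{A Short Proof of the Central Limit Theorem\\
for R\'enyi Divergence of Infinite Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov and G\"otze have characterized the distributions for which the densities
$p_n$ of normalized sums of i.i.d.\ random variables satisfy
$\sup_x p_n(x)/\varphi(x)\to1$. We give a short, self-contained proof of their
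theorem, based on a one-sided bound for a single Fourier integral. The argument
also identifies the limit of the supremum when it differs from $1$, and improves
the known rate of convergence from $(\log n)^3/n$ to $1/n$.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

The R\'enyi divergence of order $\alpha>1$ of a probability density $p$ from the
standard normal density $\varphi(x)=\frac1{\sqrt{2\pi}}\,e^{-x^2/2}$ is
$$
D_\alpha(p\|\varphi)=\frac1{\alpha-1}\log\int_{-\infty}^\infty
p^\alpha\varphi^{1-\alpha}\,dx .
$$
As $\alpha$ grows, it increases to the divergence of infinite order
$D_\infty(p\|\varphi)$, which is conveniently expressed through the Tsallis distance
$$
T_\infty(p\|\varphi)=e^{D_\infty(p\|\varphi)}-1
=\esssup_x\frac{p(x)}{\varphi(x)}-1 .
$$
We are concerned with these quantities for the densities $p_n$ of
$$
Z_n=(X_1+\dots+X_n)/\sqrt n,
$$
where the $X_k$ are independent copies of a random variable $X$ with $\E X=0$ and
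$\Var(X)=1$.

The convergence of $p_n$ to $\varphi$ in total variation goes back to Prokhorov
\cite{Pr}, and in relative entropy to Barron \cite{Bar}. For $1<\alpha<\infty$,
Bobkov, Chistyakov and G\"otze \cite{BCG19} proved that
$D_\alpha(p_n\|\varphi)\to0$ exactly when this divergence is finite for some $n$ and
$$
\E\,e^{tX}<\exp\Big\{\frac{\alpha}{\alpha-1}\,\frac{t^2}2\Big\},\qquad t\ne0 .
$$
Convergence in $D_\infty$ thus forces $X$ to be strictly subgaussian, meaning that
$\E\,e^{tX}\le e^{t^2/2}$ for all $t$. This is not sufficient, and the missing
condition was found by Bobkov and G\"otze \cite{BG1}. They later extended the result
to random vectors \cite{BG2} and surveyed the subject in \cite{BG3}. A counterpart
for lattice distributions is due to Fu and Li \cite{FL}. Our aim is to give a simpler
proof of the theorem of \cite{BG1}.

\section{{\bf Main Results}}

Put
$$
L(t)=\E\,e^{tX},\qquad K(t)=\log L(t),\qquad A(t)=\tfrac12\,t^2-K(t).
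$$
Two hypotheses are in force throughout the paper:

\smallskip
1) for some integer $m\ge1$, $Z_m$ has a density $p_m$ with
$T_\infty(p_m\|\varphi)<\infty$;

2) $A(t)\ge0$ for all $t\in\R$.

\smallskip\noindent
As noted above, both are necessary for the convergence in question. The variable $X$
itself need not have a density.

\begin{theorem}[Bobkov and G\"otze \cite{BG1}]\label{main}
We have $T_\infty(p_n\|\varphi)\to0$ as $n\to\infty$ if and only if

\smallskip
$a)$ $A''$ vanishes at every real zero of $A$, and

$b)$ $\limsup_k A''(t_k)\le0$ whenever $t_k\to\pm\infty$ and $A(t_k)\to0$.
\end{theorem}

The proof gives more. Define
$$
\sigma_h=\sqrt{K''(h)}=\sqrt{1-A''(h)},\qquad
\sigma_*=\lim_{\ep\downarrow0}\,\inf\{\sigma_h:\ A(h)\le\ep\}.
$$
Since $A(0)=0$ and $\sigma_0=1$, we have $\sigma_*\le1$.

\begin{theorem}\label{limit}
Whether or not $a)$ and $b)$ hold, $\sigma_*$ is positive and
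$$
\lim_{n\to\infty}T_\infty(p_n\|\varphi)=\frac1{\sigma_*}-1 .
$$
\end{theorem}

\begin{theorem}\label{rate}
Assume $a)$. If $A$ is periodic, or if $\liminf_{|t|\to\infty}A(t)>0$, then
$T_\infty(p_n\|\varphi)=O(1/n)$.
\end{theorem}

Theorem \ref{limit} is not stated in \cite{BG1}, although for $m=1$ it could be
deduced from the local asymptotics obtained there. Theorem \ref{rate} covers the
cases treated in Theorems 2.2 and 2.3 of \cite{BG1}, where the rate
$O((\log n)^3/n)$ is derived from a refinement of Richter's local limit theorem.

The proof of Theorem \ref{main} in \cite{BG1}, written for $m=1$, has three main
ingredients. The first is an inequality of Bobkov and Chistyakov \cite{BC} for the
maximum of the density of a sum. The second is a local limit theorem with a
Berry--Esseen-type remainder, which relies on bounds from \cite{BCG23}. The third is
a series of estimates for the mean, variance and third moment of the Esscher
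transforms of $X$, needed to apply that limit theorem uniformly. The proof in
\cite{BG2} has the same structure.

Two observations allow us to dispense with this machinery. First, if the Esscher
transform with parameter $h$ is translated by $h$, rather than by its mean, the bound
$p_m\le c\varphi$ is preserved up to the factor $e^{mA(h)}$. The transforms with
$A(h)\le1$ therefore have a common Gaussian majorant, and this controls their
characteristic functions at all frequencies at once. Second, the distance $T_\infty$
is one-sided, so for sufficiency we only need the moduli of these characteristic
functions. Necessity then follows from the ordinary central limit theorem. Apart from
the latter, we use only Plancherel's theorem and Fourier inversion, and a general $m$
costs nothing extra.

From \cite{BG1} we keep the use of the Esscher transform \cite{E} and the distinction
between small and large values of $A$. Fourier inversion after this transform is the
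classical saddlepoint method of Daniels \cite{D}. Bounds of the type \eqref{crude}
below appear in \cite{BCG19}, and Lemma \ref{gap} is a variant of an inequality of
Statulevi\v{c}ius \cite{St} for bounded densities; see also \cite{BCG12}. In the
lattice case, Fu and Li \cite{FL} start from an analogue of our inversion formula.
There a uniform gap for the characteristic functions has to be assumed, and
sufficiency again goes through two-sided local asymptotics. Their proof of necessity,
like ours, avoids such asymptotics, but it does so by means of a cosine test function.

Sections 3--5 contain the estimates. Theorems \ref{main} and \ref{limit} are proved
in Section 6, and Theorem \ref{rate} in Section 7.

\section{{\bf Shifted Distributions (Esscher Transform)}}

For $n\ge m$ the sum $Z_n$ has a density, and we write
$$
r_n=p_n/\varphi,\qquad c_n=\esssup_x r_n(x)=1+T_\infty(p_n\|\varphi),\qquad c=c_m .
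$$
Clearly $c_n\ge1$. Integrals without limits are taken over $\R$.

Given $h\in\R$, let $\xi_h$ be a random variable such that, for bounded Borel
functions $u$,
$$
\E\,u(\xi_h)=\frac1{L(h)}\,\E\,u(X-h)\,e^{hX}.
$$
By hypothesis 2), for all real $s$,
\begin{equation}\label{laplace}
\E\,e^{s\xi_h}=e^{K(h+s)-K(h)-sh}=e^{s^2/2+A(h)-A(h+s)}\le e^{s^2/2+A(h)} .
\end{equation}
The first equality shows that $\Var(\xi_h)=\sigma_h^2$, which is positive since $X$
is not constant. Let $f_h$ be the characteristic function of $\xi_h$, and let
$Z_{n,h}$ be the sum of $n$ independent copies of $\xi_h$ divided by $\sqrt n$. The
characteristic function of $Z_{n,h}$ is $f_h(t/\sqrt n)^n$.

\begin{lemma}\label{shift}
For $n\ge m$, the random variable $Z_{n,h}$ has the density
\begin{equation}\label{density}
q_{n,h}(y)=e^{nA(h)}\,r_n(y+h\sqrt n)\,\varphi(y).
\end{equation}
In particular, $q_{n,h}\le c_n\,e^{nA(h)}\varphi$ almost everywhere.
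\end{lemma}

\begin{proof}
Put $a=h\sqrt n$. By independence,
$\E\,u(Z_{n,h})=L(h)^{-n}\,\E\,u(Z_n-a)\,e^{aZ_n}$, so $Z_{n,h}$ has the density
$L(h)^{-n}e^{a(y+a)}p_n(y+a)$. This equals \eqref{density}, because
$e^{a(y+a)}\varphi(y+a)=e^{a^2/2}\varphi(y)$ and $L(h)^{-n}e^{a^2/2}=e^{nA(h)}$.
\end{proof}

Plancherel's theorem for $Z_{m,h}$ now gives
\begin{equation}\label{plancherel}
\int|f_h(t)|^{2m}\,dt=\frac{2\pi}{\sqrt m}\int q_{m,h}(y)^2\,dy
\le2\pi\esssup_y q_{m,h}(y)\le\sqrt{2\pi}\,c\,e^{mA(h)} .
\end{equation}
Hence $Z_{n,h}$ has an integrable characteristic function for $n\ge2m$. Taking $h=0$,
we see that $p_n$ may be chosen continuous, and then so is every $q_{n,h}$ in
\eqref{density}. Fourier inversion at $y=0$ yields
\begin{equation}\label{inversion}
r_n(h\sqrt n)=e^{-nA(h)}\sqrt{\frac n{2\pi}}\int f_h(t)^n\,dt,
\qquad n\ge2m,\ \ h\in\R .
\end{equation}

\section{{\bf Characteristic Functions of Shifted Distributions}}

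A density dominated by a multiple of $\varphi$ cannot concentrate near an arithmetic
progression. In terms of characteristic functions this reads as follows.

\begin{lemma}\label{gap}
If a random variable $Y$ has a density $q\le M\varphi$, then
$$
|\E\,e^{itY}|\le1-\frac{\min(t^2,1)}{320\,M^2},\qquad t\in\R .
$$
\end{lemma}

\begin{proof}
We may assume that $t>0$. Put $\tau=\min(t,1)$ and $s=2\pi/t$. Choose a real $\theta$
with $|\E\,e^{itY}|=\E\cos(tY-\theta)$, and let $U\in(-\pi,\pi]$ be $tY-\theta$
reduced modulo $2\pi$. Since $\varphi$ is monotone on each half-axis, comparison with
its integral gives $s\sum_{k\in\Z}\varphi(x+ks)\le1+2s\varphi(0)\le1+s$ for all $x$.
Hence the density of $U$ satisfies, for almost all $u$,
$$
\frac1t\sum_{k\in\Z}q\Big(\frac{u+\theta}t+ks\Big)
\le\frac M{2\pi}\,(1+s)\le\frac{2M}\tau .
$$
Thus $\P\{|U|\le a\}\le\frac12$ for $a=\tau/(8M)$. Here $a<1$, as $M\ge1$, and therefore
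\[
1-|\E\,e^{itY}|=\E\,(1-\cos U)\ge\frac{1-\cos a}2\ge\frac{a^2}5 .\qedhere
\]
\end{proof}

\begin{lemma}\label{two}
There is $\delta>0$, depending only on $m$ and $c$, such that whenever $A(h)\le1$
and $t\in\R$,
\begin{align}
|f_h(t)|&\le\exp\{-\delta\min(t^2,1)\},\label{global}\\
|f_h(t)|&\le\exp\{-\tfrac12\,\sigma_h^2t^2+11\,t^4\}.\label{local}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{shift}, we may apply Lemma \ref{gap} to $Y=Z_{m,h}$ with $M=ce^m$. At
the point $t\sqrt m$ it bounds $|f_h(t)|^m$ and gives \eqref{global} with
$\delta=1/(320\,mM^2)$.

Let $\eta$ be the difference of two independent copies of $\xi_h$. Then
$\E\,\eta^2=2\sigma_h^2$ and, by \eqref{laplace},
$\frac1{24}\,\E\,\eta^4\le\E\cosh\eta=\E\,e^{\xi_h}\,\E\,e^{-\xi_h}\le e^3<22$. Hence
$$
|f_h(t)|^2=\E\cos(t\eta)\le1-\sigma_h^2t^2+22\,t^4,
$$
and \eqref{local} follows from $1+x\le e^x$.
\end{proof}

\section{{\bf Upper Bound for the Ratio of Densities}}

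We can now estimate the integral in \eqref{inversion}.

\begin{proposition}\label{upper}
For every fixed $\ep\in(0,1]$, as $n\to\infty$,
\begin{equation}\label{key}
c_n\le\sup_{A(h)\le\ep}\frac{e^{-nA(h)}}{\sigma_h}+O\Big(\frac1n\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $n\ge2m$. Since $|f_h|^n\le|f_h|^{2m}$, we obtain from \eqref{plancherel} and
\eqref{inversion} that
\begin{equation}\label{crude}
r_n(h\sqrt n)\le c\sqrt n\,e^{-(n-m)A(h)} .
\end{equation}
This is $O(1/n)$ uniformly over all $h$ with $A(h)>\ep$.

Now let $A(h)\le\ep$. For $|t|\le1$, applying first \eqref{local} and then
\eqref{global}, we get
$$
|f_h(t)|^n-e^{-n\sigma_h^2t^2/2}\le|f_h(t)|^n\,\big(1-e^{-11nt^4}\big)
\le11\,nt^4e^{-n\delta t^2}.
$$
For $|t|>1$, \eqref{global} gives $|f_h(t)|^n\le e^{-(n-2m)\delta}\,|f_h(t)|^{2m}$.
Integrating these two bounds and using \eqref{plancherel},
$$
\sqrt{\frac n{2\pi}}\int|f_h(t)|^n\,dt\le\frac1{\sigma_h}
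+\frac{11}{n\sqrt{2\pi}}\int t^4e^{-\delta t^2}dt
+c\,e^m\sqrt n\,e^{-(n-2m)\delta}.
$$
The last two terms are $O(1/n)$ and do not involve $h$. Inserting this in
\eqref{inversion} completes the proof.
\end{proof}

\section{{\bf Proof of Theorems \ref{main} and \ref{limit}}}

As $t\to0$ we have $|f_h(t)|^2=1-\sigma_h^2t^2+o(t^2)$, so \eqref{global} implies
$\sigma_h^2\ge2\delta$ whenever $A(h)\le1$. Thus $\sigma_*>0$. By the definition of
$\sigma_*$, we may fix points $h_n$ such that
$$
A(h_n)\le1/n^2,\qquad\sigma_{h_n}\to\sigma_* .
$$

\smallskip
{\bf Sufficiency part.} Dropping the factor $e^{-nA(h)}\le1$ in \eqref{key}, and
letting $n\to\infty$ and then $\ep\to0$, we find
\begin{equation}\label{limsup}
\limsup_{n\to\infty}c_n\le1/\sigma_* .
\end{equation}
Suppose that $a)$ and $b)$ hold. A subsequence of $(h_n)$ tends either to a zero of
$A$ or to $\pm\infty$. Accordingly, $a)$ or $b)$ shows that
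$1-\sigma_*^2=\lim_nA''(h_n)\le0$. Hence $\sigma_*=1$, and \eqref{limsup} gives
$c_n\to1$.

\smallskip
{\bf Necessity part.} The variances of $\xi_{h_n}$ tend to $\sigma_*^2>0$, and their
third absolute moments are uniformly bounded by \eqref{laplace}. Under these two
conditions, Lyapunov's central limit theorem \cite[Theorem 27.3]{Bi} asserts that
$W_n=Z_{n,h_n}-\E Z_{n,h_n}$ converges in distribution to $\sigma_*Z$, where $Z$ is
standard normal. By Lemma \ref{shift}, the density of $W_n$ is at most
$c_ne^{1/n}/\sqrt{2\pi}$. So, for every $u>0$,
$$
\frac1{2u}\,\P\{|\sigma_*Z|\le u\}=\lim_{n\to\infty}\frac1{2u}\,\P\{|W_n|\le u\}
\le\frac1{\sqrt{2\pi}}\,\liminf_{n\to\infty}c_n .
$$
Letting $u\to0$, we obtain
\begin{equation}\label{liminf}
\liminf_{n\to\infty}c_n\ge1/\sigma_* .
\end{equation}
If $c_n\to1$, it follows that $\sigma_*=1$, that is, $\limsup_kA''(t_k)\le0$ for every
sequence with $A(t_k)\to0$. This contains $b)$. Constant sequences give $A''(t)\le0$
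at each zero $t$ of $A$. Such a point is a minimum of $A$, so $A''(t)=0$, which is $a)$.

\smallskip
Theorem \ref{main} is proved. Since \eqref{limsup} and \eqref{liminf} were derived
from 1) and 2) alone, so is Theorem \ref{limit}. \qed

\section{{\bf Rate of Convergence}}

The term $O(1/n)$ in \eqref{key} is already of the required order, so it remains to
examine the supremum.

\begin{proof}[Proof of Theorem \ref{rate}]
If $A\equiv0$, then $X$ is normal and there is nothing to prove. Otherwise, $A$ is
real analytic and non-negative, so by $a)$ each of its zeros $h_0$ has a finite order
$k\ge4$. Near $h_0$,
$$
A''(h)^2=O(|h-h_0|^{2k-4})=O(|h-h_0|^k)=O(A(h)).
$$
Hence on every compact set $|A''|\le B\sqrt A$ with some constant $B$. In the periodic
case this bound holds on the whole line. In the other case it holds on
$\{A\le\ep\}$, which is compact for small $\ep>0$. In both cases, fix $\ep\in(0,1]$ so
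small that also $B\sqrt\ep\le\frac12$. Since $(1-v)^{-1/2}\le e^{|v|}$ for
$|v|\le\frac12$, we have, whenever $A(h)\le\ep$,
$$
\frac{e^{-nA(h)}}{\sigma_h}\le\exp\big\{-nA(h)+B\sqrt{A(h)}\big\}
\le\exp\Big\{\frac{B^2}{4n}\Big\}.
$$
By \eqref{key}, $c_n\le1+O(1/n)$.
\end{proof}

\begin{remark}
The order $1/n$ cannot be improved in general. Hypothesis 2) forces $\E X^3=0$ and
$\gamma_4=\E X^4-3\le0$. As $p_m$ is bounded and $\E X^4<\infty$, the Edgeworth
expansion for densities \cite[Chapter VII]{Pe} gives, for each fixed $x$,
$$
r_n(x)=1+\frac{\gamma_4}{24\,n}\,(x^4-6x^2+3)+o(1/n).
$$
Taking $x=\sqrt3$, we get $\liminf_n\,n\,T_\infty(p_n\|\varphi)\ge|\gamma_4|/4$. For
example, the uniform distribution on $[-\sqrt3,\sqrt3]$ satisfies the assumptions of
Theorem \ref{rate} and has $\gamma_4=-6/5$.
\end{remark}

\end{document}
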